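# The lexicographic Gröbner stratum of distinct points: a short proof of Lederer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lederer determined the dimension and the irreducible and connected components of the scheme of finite sets of distinct points in affine space with a given lexicographic standard set. This proved a version of a conjecture of Sturmfels. We give a short proof over an arbitrary base ring, by ordering the roots of one polynomial and applying the Chinese remainder theorem to leading coefficients. The proof also shows that Lederer's immersion is open, that his homeomorphism is an isomorphism of schemes, and that the stratum of distinct points is smooth.

## 1. Introduction

### Definitions

Let $k$ be any commutative ring, not necessarily noetherian, and let $B$ denote a $k$-algebra. Products of schemes are taken over $k$. Order the monomials of $B[x]=B[x_1,\dots,x_n]$ lexicographically, with $x_1\succ\dots\succ x_n$. A *standard set* is a finite subset of $\mathbb N^n$ that is closed under decreasing coordinates.

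An ideal $J\subset B[x]$ has *ideals of leading coefficients*
$$L_\alpha(J)=\{c\in B:\ J\text{ contains a polynomial }cx^\alpha+(\text{terms}\prec x^\alpha)\}.$$
We say that $J$ has *type $\Delta$* if $L_\alpha(J)=0$ for $\alpha\in\Delta$ and $L_\alpha(J)=B$ for $\alpha\notin\Delta$. In the language of [L11, L14], this says that $J$ is monic with standard set $\Delta$.

Ideals of type $\Delta$ are the $B$-points of an affine scheme $H^\Delta=\mathrm{Hilb}^{\prec\Delta}_{k[x]/k}$. Those for which $B[x]/J$ is étale over $B$ form an affine open subscheme $E^\Delta=\mathrm{Hilb}^{\prec\Delta,\text{ét}}_{k[x]/k}$. Section 2 recalls the construction. We assume $\Delta\ne\emptyset$, since otherwise both schemes are $\operatorname{Spec}k$.

For $a\in\mathbb N^{n-1}$, let $h_\Delta(a)=\#\{m:(a,m)\in\Delta\}$, and put $h=h_\Delta(0)$. The *Connect Four sum* $\Delta=\sum_i\Delta_i$ of standard sets $\Delta_i\subset\mathbb N^{n-1}$ is defined by
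$$h_\Delta(a)=\#\{i:a\in\Delta_i\}\qquad\text{for all }a.\tag{1}$$
A *decomposition* of $\Delta$ is a multiset of nonempty standard sets with sum $\Delta$. Taking $a=0$ shows that it has $h$ members. The *decomposition number* is $d(\Delta)=1$ for $n=0$, and recursively
$$d(\Delta)=\sum_{\text{decompositions}}\ \prod_\Gamma\binom{d(\Gamma)+m_\Gamma-1}{m_\Gamma},\tag{2}$$
where $\Gamma$ runs over the distinct members of the decomposition and $m_\Gamma$ is the multiplicity of $\Gamma$. For $n=1,2$ the only decomposition is the one into horizontal layers, so $d(\Delta)=1$, in agreement with [L14]. Put also
$$N(\Delta)=\sum_{j=1}^n\#q_j(\Delta),\qquad q_j(\beta_1,\dots,\beta_n)=(\beta_j,\dots,\beta_n).$$

Let $C_h\subset\mathbb A^h$ be the open subscheme of tuples $b$ such that $b_i-b_j$ is invertible for all $i\ne j$. For an ordered decomposition $D=(\Delta_1,\dots,\Delta_h)$, put
$$W_D=H^{\Delta_1}\times\dots\times H^{\Delta_h}\times C_h,\qquad W_D^{\text{ét}}=E^{\Delta_1}\times\dots\times E^{\Delta_h}\times C_h .$$
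The stabilizer $G_D\subset S_h$ of $D$ acts on these affine schemes by permuting indices. Choosing one ordering of each decomposition, set
$$Y^\Delta=\coprod W_D/G_D,\qquad Y^{\Delta,\text{ét}}=\coprod W_D^{\text{ét}}/G_D,$$
where a quotient is the spectrum of the ring of invariants. The *Connect Four morphism* $\tau:Y^\Delta\to H^\Delta$ is induced by
$$(J_1,\dots,J_h,b)\longmapsto\bigcap_{i=1}^h\,(J_i,\ x_n-b_i).\tag{3}$$
That (3) defines a morphism is part of what we prove.

### Previous results

Lederer proved that $\tau$ is an immersion [L14, Theorem 1], crediting Evain with a sketch of this. His main theorem [L14, Theorem 2] states:

1. The restriction $\tau^{\text{ét}}:Y^{\Delta,\text{ét}}\to E^\Delta$ is a homeomorphism.
2. If $\operatorname{Spec}k$ is irreducible, then $E^\Delta$ is equidimensional over $k$ of relative dimension $N(\Delta)$.
3. In that case $E^\Delta$ has $d(\Delta)$ irreducible components.
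4. In that case it also has $d(\Delta)$ connected components.

I know of no proof other than his. The combinatorics of decompositions was developed further in [ELR]. For a single finite set of points over a field, the lexicographic standard set had been described by Cerlienco and Mureddu [CM], by Felszeghy, Ráth and Rónyai [FRR], and by Lederer [L08].

### What is new

We prove the following statement, which contains both of Lederer's theorems.

**Theorem.** *Let $k$ be any ring, $n\ge1$, and $\Delta\subset\mathbb N^n$ a nonempty standard set.*

**(A)** *Formula (3) defines an open immersion $\tau:Y^\Delta\to H^\Delta$. Its image is the locus where the monic generator of $J\cap B[x_n]$ has invertible discriminant. It restricts to an isomorphism $Y^{\Delta,\text{ét}}\cong E^\Delta$.*

**(B)** *The scheme $E^\Delta$ is a disjoint union of $d(\Delta)$ open subschemes. Each is smooth over $k$, with all geometric fibres irreducible of dimension $N(\Delta)$.*

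**(C)** *If $\operatorname{Spec}k$ is irreducible, these subschemes are the irreducible components of $E^\Delta$. If $\operatorname{Spec}k$ is connected, they are its connected components.*

Here irreducible spaces and connected spaces are nonempty by convention.

The proof in [L14] takes three separate steps before it counts components:

- It constructs $\tau$ by computing a Gröbner basis of (3), using interpolation, a double induction and a comparison of ranks (§§4.2–4.3).
- It proves that $\tau$ is an immersion by studying unions of families in the Hilbert scheme (§4.4).
- It proves that $\tau^{\text{ét}}$ is surjective using [L08], Galois descent and reduction to $k=\mathbb Z$ (§§6.2–6.3).

We instead construct the inverse of $\tau$, by cutting an ideal into slices. One identity, (6) below, shows that monic slices give a monic ideal and, conversely, that a monic ideal has locally monic slices. This replaces all three steps. We compute no Gröbner basis, do not use the ambient Hilbert scheme, and assume no result of the papers cited above.

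Several ingredients are old. Lagrange interpolation in $x_n$ is used in [L08, L14], and our final count of multisets is the one in [L14]. For ideals of leading coefficients over rings, see [W]. Studying a lexicographic ideal through leading coefficients in the last variable is classical over fields; see [La] and [D].

## 2. Preliminaries

**The schemes $H^\Delta$ and $E^\Delta$.** By the division algorithm, $J$ has type $\Delta$ if and only if both of the following hold:

- The $x^\beta$ with $\beta\in\Delta$ form a $B$-basis of $B[x]/J$.
- The expansion of each $x^\alpha$ in this basis involves only $\beta\preceq\alpha$.

These conditions are stable under base change. Giving such a $J$ amounts to giving commuting matrices $X_1,\dots,X_n$ on the free module with basis $(v_\beta)_{\beta\in\Delta}$ such that $X^\beta v_0=v_\beta$ for $\beta\in\Delta$, and each $X^\alpha v_0$ involves only $\beta\preceq\alpha$. One recovers $J$ as $\{p:p(X)v_0=0\}$. These polynomial equations in the matrix entries define the affine scheme $H^\Delta$. Inverting the discriminant of the trace form of $B[x]/J$ gives $E^\Delta$.

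We use two standard facts about étale and smooth maps.

**(F1) Ordering roots.** *Let $f\in R[t]$ be monic of degree $h$ with invertible discriminant. The factorizations $f=\prod_{i=1}^h(t-b_i)$ over $R$-algebras are represented by a finite étale $S_h$-torsor $\operatorname{Spec}R'\to\operatorname{Spec}R$. In particular this map is surjective, its fibres are the $S_h$-orbits, and $(R')^{S_h}=R$.*

Indeed, adjoining the roots one at a time gives an étale algebra $R'$ that is free of rank $h!$. The differences $b_i-b_j$ are units, so two factorizations over a local ring differ by a unique permutation. This gives the torsor property. The last sentence of (F1) holds for all such torsors [SGA1, Exposé V, §§1–2].

**(F2) Smoothness.** *Smooth morphisms are open. If $V\to V'$ is an étale surjection of $k$-schemes and $V$ is smooth over $k$, then so is $V'$* [EGA, 2.4.6, 17.7.5, 17.7.7].

## 3. Slicing an ideal

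Write $t=x_n$ and $\bar x=(x_1,\dots,x_{n-1})$. View an ideal $J\subset B[x]$ as an ideal of polynomials in $\bar x$ over the ring $B[t]$. Let $M_a(J)\subset B[t]$, for $a\in\mathbb N^{n-1}$, be its ideals of leading coefficients in this sense. By the definition of the lexicographic order,
$$L_{(a,m)}(J)=L_m\bigl(M_a(J)\bigr).$$
By division, an ideal of $B[t]$ has type $\{0,\dots,m-1\}$ exactly when it is generated by a monic polynomial of degree $m$. Therefore
$$J\text{ has type }\Delta\iff\text{each }M_a(J)\text{ is generated by a monic polynomial of degree }h_\Delta(a).\tag{4}$$

Now let $b\in C_h(B)$ and $f=\prod_i(t-b_i)$. The ideals $(t-b_i)$ are pairwise comaximal, so evaluation at the $b_i$ gives $B[x]/(f)\cong B[\bar x]^h$. Hence ideals $J\subset B[x]$ containing $f$ correspond bijectively to $h$-tuples of ideals $J_i\subset B[\bar x]$, their *slices*:
$$J_i=J|_{t=b_i},\qquad J=\bigcap_i\,(J_i,\ t-b_i),\qquad B[x]/J\cong\prod_i B[\bar x]/J_i.\tag{5}$$
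The first formula shows that this bijection commutes with base change.

**Lemma.** *Let $J$ and $(J_1,\dots,J_h)$ correspond under (5).*

*(a) If each $J_i$ has type $\Delta_i$, then $J$ has type $\sum_i\Delta_i$.*

*(b) Suppose that $J$ has type $\Delta$, where $h_\Delta(0)=h$. Then $\operatorname{Spec}B$ is uniquely a disjoint union of open subschemes $U_D$, possibly empty and indexed by the ordered decompositions $D=(\Delta_1,\dots,\Delta_h)$ of $\Delta$, such that each $J_i$ has type $\Delta_i$ over $U_D$.*

*Proof.* We claim that evaluation at the $b_i$ induces an isomorphism
$$B[t]/M_a(J)\ \cong\ \prod_{i=1}^h B/L_a(J_i)\qquad\text{for every }a\in\mathbb N^{n-1}.\tag{6}$$
Let $\ell_i=\prod_{j\ne i}(t-b_j)/(b_i-b_j)$ be the Lagrange polynomials. They show that evaluation maps $B[t]$ onto the right side. If $g\in M_a(J)$, then setting $t=b_i$ gives $g(b_i)\in L_a(J_i)$.

Conversely, suppose that $g(b_i)\in L_a(J_i)$ for all $i$. Choose $g(b_i)\bar x^a+p_i\in J_i$, with all terms of $p_i\in B[\bar x]$ below $\bar x^a$. The polynomial
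$$g\,\bar x^a+\sum_i\ell_i\,p_i$$
specializes at each $t=b_i$ to an element of $J_i$, so it lies in $J$. Thus $g\in M_a(J)$, which proves (6).

(a) By (6), $M_a(J)$ consists of the polynomials that vanish at every $b_i$ with $a\in\Delta_i$. It is therefore generated by $\prod_{i:\,a\in\Delta_i}(t-b_i)$. Now apply (1) and (4).

(b) By (4), the left side of (6) is a free $B$-module of rank $h_\Delta(a)$. So each $B/L_a(J_i)$ is projective, and hence $L_a(J_i)$ is generated by an idempotent $\varepsilon_{a,i}$. This idempotent equals $1$ whenever $h_\Delta(a)=0$, which holds for all but finitely many $a$. Thus $B$ is a finite product of nonzero rings in each of which every $\varepsilon_{a,i}$ is $0$ or $1$.

Leading coefficients are computed factor by factor. Over a given factor, $J_i$ therefore has type $\Delta_i=\{a:\varepsilon_{a,i}=0\}$. This finite set is standard because $L_a(J_i)\subset L_{a+a'}(J_i)$. Part (a) gives $\sum_i\Delta_i=\Delta$, and $h_\Delta(0)=h$ forces every $\Delta_i$ to be nonempty.

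Grouping the factors according to $D$ gives the $U_D$. They are unique because the types at a point can be read off over its residue field. ∎

## 4. Proof of the theorem

### Part (A)

Let $J$ have type $\Delta$. By (4), the ideal $J\cap B[t]=M_0(J)$ is generated by a monic polynomial $f_J$ of degree $h$. It is the only monic polynomial of degree $h$ in $J\cap B[t]$, so its formation commutes with base change. Let $H^\circ\subset H^\Delta$ be the affine open subscheme where the discriminant of $f_J$ is invertible, and let
$$\pi:W\to H^\circ$$
be the $S_h$-torsor of orderings of the roots of $f_J$, given by (F1).

A $B$-point of $W$ is a pair $(J,b)$ such that $J$ has type $\Delta$, $b\in C_h(B)$, and $\prod_i(t-b_i)\in J$. By (5) and the Lemma, the map $(J,b)\mapsto(J_1,\dots,J_h,b)$ is a bijection from $W(B)$ to the $B$-points of $\coprod_D W_D$, natural in $B$. Hence
$$W\ \cong\coprod_{D\text{ ordered}}W_D.\tag{7}$$
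Under this isomorphism, $S_h$ acts by permuting indices and $\pi$ is given by formula (3).

An $S_h$-invariant function on the right side of (7) is the same as a $G_D$-invariant function on $W_D$ for one $D$ in each orbit. Therefore $W/S_h=Y^\Delta$. By (F1), $\pi$ induces an isomorphism $W/S_h\cong H^\circ$. So $\tau$ is well defined and is an isomorphism of $Y^\Delta$ onto $H^\circ$.

Next, $E^\Delta\subset H^\circ$. Indeed, let $J$ be a point of $E^\Delta$ over an algebraically closed field $K$. Then $K[t]/(f_J)$ is a subring of the reduced ring $K[x]/J$, so $f_J$ has distinct roots.

Finally, by (5), $B[x]/J$ is étale over $B$ if and only if every $B[\bar x]/J_i$ is. Thus
$$\pi^{-1}(E^\Delta)=\coprod_{D\text{ ordered}}W_D^{\text{ét}}.\tag{8}$$
This is an $S_h$-torsor over $E^\Delta$. Taking invariants as before shows that $\tau$ restricts to an isomorphism $Y^{\Delta,\text{ét}}\cong E^\Delta$. ∎

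### Part (B)

Call a $k$-scheme *good of dimension $N$* if it is smooth over $k$ and all its geometric fibres are irreducible of dimension $N$. The scheme $C_h$ is good of dimension $h$. Products of good schemes are good, and their dimensions add. The image of a good scheme under an étale $k$-morphism is good of the same dimension, by (F2) and because images of irreducible spaces are irreducible.

Since $\Delta$ is standard, $\#q_j(\Delta)$ is the number of elements of $\Delta$ whose first $j-1$ coordinates vanish. In particular $\#q_n(\Delta)=h$. For $j<n$, summing (1) over all $a$ with $a_1=\dots=a_{j-1}=0$ gives $\#q_j(\Delta)=\sum_i\#q_j(\Delta_i)$. So every decomposition satisfies
$$N(\Delta)=h+\sum_iN(\Delta_i).\tag{9}$$

We now use induction on $n$, starting from $n=0$, where $E^\Delta=\operatorname{Spec}k$, $d(\Delta)=1$ and $N(\Delta)=0$. Suppose that for each nonempty standard set $\Gamma\subset\mathbb N^{n-1}$, the scheme $E^\Gamma$ is a disjoint union of $d(\Gamma)$ good open subschemes of dimension $N(\Gamma)$. Call these its *pieces*. By (8), $\pi^{-1}(E^\Delta)$ is the disjoint union of the open subschemes
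$$P_1\times\dots\times P_h\times C_h,$$
where $(\Delta_1,\dots,\Delta_h)$ is an ordered decomposition and $P_i$ is a piece of $E^{\Delta_i}$. By (9), each of these is good of dimension $N(\Delta)$. Their images under $\pi$ are therefore good open subschemes of dimension $N(\Delta)$, and they cover $E^\Delta$.

The fibres of $\pi$ are the $S_h$-orbits. So two of these images coincide if the tuples $(P_1,\dots,P_h)$ differ by a permutation, and are disjoint otherwise. The distinct images are thus indexed by the multisets $\{P_1,\dots,P_h\}$.

To give such a multiset is to choose a decomposition of $\Delta$ and then, for each member $\Gamma$, a multiset of size $m_\Gamma$ from the $d(\Gamma)$ pieces of $E^\Gamma$. By (2), there are $d(\Delta)$ choices. ∎

### Part (C)

Let $P$ be one of the subschemes in (B). The map $P\to\operatorname{Spec}k$ is open and surjective, with irreducible fibres.

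Suppose that $\operatorname{Spec}k$ is irreducible. The images of two nonempty open subsets of $P$ then share a point. Both subsets meet the irreducible fibre over that point, so they meet each other. Hence $P$ is irreducible.

Suppose that $\operatorname{Spec}k$ is connected. If $P$ were the disjoint union of two nonempty open subsets, each fibre would lie in one of them, and their images would disconnect $\operatorname{Spec}k$. Hence $P$ is connected.

The $d(\Delta)$ subschemes $P$ are open, closed and pairwise disjoint, and they cover $E^\Delta$. They are therefore its irreducible components in the first case and its connected components in the second. ∎

## References

[CM] L. Cerlienco and M. Mureddu, *From algebraic sets to monomial linear bases by means of combinatorial algorithms*, Discrete Math. 139 (1995), 73–87.

[D] X. Dahan, *On lexicographic Gröbner bases of radical ideals in dimension zero: interpolation and structure*, arXiv:1207.3887.

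[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV*, parts 2 and 4, Publ. Math. IHÉS 24 (1965) and 32 (1967).

[ELR] L. Evain, M. Lederer and B. H. Roune, *Connect Four and graph decomposition*, arXiv:1210.4367.

[FRR] B. Felszeghy, B. Ráth and L. Rónyai, *The lex game and some applications*, J. Symbolic Comput. 41 (2006), 663–681.

[La] D. Lazard, *Ideal bases and primary decomposition: case of two variables*, J. Symbolic Comput. 1 (1985), 261–270.

[L08] M. Lederer, *The vanishing ideal of a finite set of closed points in affine space*, J. Pure Appl. Algebra 212 (2008), 1116–1133.

[L11] M. Lederer, *Gröbner strata in the Hilbert scheme of points*, J. Commut. Algebra 3 (2011); arXiv:0907.0302.

[L14] M. Lederer, *Components of Gröbner strata in the Hilbert scheme of points*, Proc. London Math. Soc. (3) 108 (2014); arXiv:1006.3653. Section and theorem numbers refer to the arXiv version.

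[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[W] M. Wibmer, *Gröbner bases for families of affine or projective schemes*, J. Symbolic Comput. 42 (2007), 803–834.
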